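\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Binom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

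\begin{document}
\title[Flag-transitive symmetric designs]{A classification of large flag-transitive symmetric designs with classical socle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B05; 05B25; 20B25}
\keywords{symmetric design; flag-transitive; primitive group; classical group; large subgroup}

\begin{abstract}
We study symmetric $(v,k,\lambda)$ designs with a flag-transitive and point-primitive automorphism group whose socle is a finite simple classical group. No condition is imposed on $\lambda$, on the dimension or on the field. We prove that, with finitely many exceptions, such a design is a projective space, the complement of a projective space, or a member of one of two known families arising from orthogonal spaces of odd dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{symmetric $(v,k,\lambda)$ design} $\Dmc$ has $v$ points and $v$ blocks, where every block consists of $k$ points and any two points lie in exactly $\lambda$ blocks. It is \emph{nontrivial} if $2<k<v-1$. A \emph{flag} is an incident point-block pair. A group $G$ of automorphisms of $\Dmc$ is \emph{flag-transitive} if it has a single orbit on flags, and \emph{point-primitive} if its action on points is primitive. We call $G$ \emph{almost simple} with \emph{socle} $X$ if $X$ is a nonabelian simple group and $X\unlhd G\leq\mathrm{Aut}(X)$.

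This paper concerns the problem of finding all symmetric designs with a flag-transitive, point-primitive group whose socle is classical. The earlier results known to us restrict the rank of the action, the parameters or the dimension. Kantor \cite{Kantor85} classified the $2$-transitive symmetric designs, and Dempwolff \cite{Dempwolff} those with a primitive group of rank three. Projective planes were treated by Kantor \cite{Kantor87}, biplanes by O'Reilly-Regueiro \cite{Regueiro}, and designs with $\lambda$ prime by Alavi, Bayat and Daneshkhah \cite{ABD-prime}. Alavi, Daneshkhah and Mouseli \cite{ADM} settled the case $\gcd(k,\lambda)=1$. For arbitrary $\lambda$, the problem has been studied one family of small dimension at a time, for instance for $\PSL_n(q)$ with $n\leq4$ and for $\PSU_4(q)$ \cite{ABD-PSL2,ABD-PSL4,ABD-PSU4}. The designs on at most $2500$ points were examined by computer in \cite{Braic}, and \cite{LSZ} contains recent work on the reduction to affine and almost simple groups. Here we treat all classical groups and all $\lambda$ together. The designs that occur are described in Section~\ref{sec:examples}.

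\begin{theorem}\label{thm:main}
There is an absolute constant $v_0$ with the following property. Let $\Dmc$ be a nontrivial symmetric $(v,k,\lambda)$ design with $v>v_0$, and let $G$ be a flag-transitive, point-primitive automorphism group of $\Dmc$ whose socle $X$ is a finite simple classical group. Then $\Dmc$ and $X$ are as in {\rm Examples~\ref{ex:proj}--\ref{ex:three}}.
\end{theorem}

Exceptions with small $v$ do exist, such as the $(11,5,2)$ design with $X=\PSL_2(11)$. We do not compute $v_0$, and so we do not list the finitely many exceptions. Theorem~\ref{thm:main} shows that flag-transitivity almost always forces much stronger symmetry.

\begin{corollary}\label{cor:main}
Under the hypotheses of {\rm Theorem~\ref{thm:main}}, the group $X$ is flag-transitive, block-primitive and of rank at most three on points. Moreover, either $\Dmc$ is a projective space or $k>v/4$.
\end{corollary}

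\subsection{Outline of the proof}

We start from the method of \cite{ADM}, which builds on \cite{Saxl}. If $\gcd(k,\lambda)=1$, then $k$ divides $v-1$ and all nontrivial subdegrees, while $k^2>v$. The point-stabiliser is therefore large, and the candidates given by Aschbacher's theorem can be tested against their subdegrees. For general $\lambda$, the divisibility survives for $k_0=k/\gcd(k,\lambda)$, but the inequality $k_0^2>v$ fails. Lemma~\ref{lem:theta} provides a substitute, which also applies to the overgroups of a block-stabiliser. It leaves essentially only stabilisers of subspaces. For these we bound $k$ from above by an eigenvalue inequality of Haemers (Lemma~\ref{lem:mix}).

In bounded dimension we need two more tools. First, $k_0$ is controlled by Sylow tori whose normalisers fix a point and a block. This adapts the significant primes of Camina, Neumann and Praeger \cite{CNP}. Second, in the extremal cases $k$ is a polynomial in the field order whose coefficients must be symmetric, and we check that they are not. The proof depends on the classification of finite simple groups through the results on maximal subgroups. It uses no computer calculations.

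\subsection{Definitions and notation}\label{sec:defn}

The group $X$ is one of $\PSL_n(q)$ with $n\geq2$, $\PSU_n(q)$ with $n\geq3$, $\PSp_n(q)$ with $n\geq4$, or $\POm^\e_n(q)$ with $n\geq7$, where $q$ is a power of the prime $p$. The natural module $V$ is defined over a field of order $Q=q^u$, with $u=2$ in the unitary case and $u=1$ otherwise. We put $[i]=(Q^i-1)/(Q-1)$ and write $\Phi_e$ for the $e$th cyclotomic polynomial. A \emph{graph automorphism} of $\PSL_n(q)$ is one that interchanges $1$-spaces and hyperplanes. Types of subgroups are as in \cite{KL}.

A subgroup $L$ of $G$ is \emph{parabolic} if $L\cap X$ is a proper parabolic subgroup of $X$. We say that a maximal subgroup $L$ is of \emph{type $N_i$} in the following cases.
\begin{enumerate}[\rm(a)]
\item $L$ stabilises a nondegenerate subspace $U$ of dimension $i\leq n/2$ which is not similar to $U^\perp$, or $i=1$ and $L$ stabilises a nonsingular $1$-space of an orthogonal space in characteristic $2$.
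\item $X=\PSL_n(q)$, $G$ contains a graph automorphism, and $L$ stabilises a decomposition $V=U\oplus U^\perp$ with $\dim U=i<n/2$. Here $U^\perp$ just denotes the second summand.
\item $i=1$, and $L$ is of type $\GO^\pm_{2m}(q)$ in $X\cong\Omega_{2m+1}(q)$, for some $m\geq1$ and some $q$.
\end{enumerate}
Thus (c) includes the orthogonal subgroups of $\Sp_{2m}(q)$ for $q$ even, the torus normalisers of $\PSL_2(q)$, and the subgroups of type $\Sp_2(q)\wr\Sym_2$ and $\Sp_2(q^2)$ of $\PSp_4(q)$.

\section{Examples}\label{sec:examples}

All the designs below are known, and they appear in \cite{Kantor85} or \cite{Dempwolff}. See \cite{BVM} for the underlying strongly regular graphs. In each case, $X$ is flag-transitive, and it is primitive on points and on blocks.

\begin{example}[Projective spaces]\label{ex:proj}
Let $X=\PSL_n(q)$ with $n\geq3$. The points and hyperplanes of $\PG_{n-1}(q)$ form a symmetric $([n],[n-1],[n-2])$ design. Its complement has parameters $([n],q^{n-1},q^{n-2}(q-1))$. The group $X$ is $2$-transitive on the points of both.
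\end{example}

\begin{example}[Polar designs]\label{ex:polar}
Let $X=\PSp_{2m}(q)$ or $\Omega_{2m+1}(q)$ with $m\geq2$. Take two copies of the set of singular $1$-spaces as points and blocks, and let incidence be non-orthogonality. This is a symmetric $([2m],q^{2m-1},q^{2m-2}(q-1))$ design, on which $X$ has rank three. In the symplectic case it is the complement of $\PG_{2m-1}(q)$.
\end{example}

\begin{example}[Ternary orthogonal designs]\label{ex:three}
Let $X=\Omega_{2m+1}(3)$ with $m\geq2$, and let $\e=\pm1$. Take two copies of the set of nonsingular $1$-spaces whose orthogonal complement has type $\e$, and let incidence be orthogonality. The group $X$ has rank three on this symmetric design, and
\[
v=3^m(3^m+\e)/2,\qquad k=3^{m-1}(3^m-\e)/2,\qquad \lambda=3^{m-1}(3^{m-1}-\e)/2 .
\]
\end{example}

\section{Preliminaries}\label{sec:pre}

From now on, $\Dmc$ is a nontrivial symmetric design and $G$ is a flag-transitive, point-primitive automorphism group with classical socle $X$. We fix a flag $(\alpha,B)$, put $H=G_\alpha$ and $K=G_B$, and choose a maximal subgroup $M$ of $G$ containing $K$. We also put
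\[
k_0=k/\gcd(k,\lambda),\qquad\lambda_0=\lambda/\gcd(k,\lambda).
\]

\begin{lemma}\label{lem:basic}
Let $L$ be one of $H$, $K$ and $M$.
\begin{enumerate}[\rm(a)]
\item $k_0(k-1)=\lambda_0(v-1)$. Hence $k_0>\lambda_0$, $k_0$ divides $v-1$, and $k_0k=\lambda_0v+(k_0-\lambda_0)$.
\item $G$ has the same permutation character on points and on blocks. In particular, $|H|=|K|$, $X\not\leq M$, and each conjugacy class of $G$ meets $H$ and $K$ in sets of equal size.
\item $k_0$ divides $|G:L|-1$ and all nontrivial subdegrees of $G$ on the cosets of $L$.
\item If $A\leq L$ and $N_G(A)\not\leq L$, then $k_0$ divides $|L:A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates $k(k-1)=\lambda(v-1)$, and (b) holds because the incidence matrix is invertible. If $\Delta\neq\{\alpha\}$ is an $H$-orbit on points, then $k|B\cap\Delta|=\lambda|\Delta|$. This gives (c) for $H$, and dually for $K$. A nontrivial $M$-suborbit of length $d$ lifts to a union of nontrivial $K$-suborbits of total length $d|M:K|$. As $|M:K|$ divides $v$, it is coprime to $k_0$, and (c) follows for $M$. In (d), the group $A$ fixes a second coset of $L$, whose $L$-orbit has length dividing $|L:A|$.
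\end{proof}

For a subgroup $L$ of $G$, define
\[
\theta(L)=|G:L|\cdot\gcd(|G:L|,|L|)/|L| .
\]

\begin{lemma}\label{lem:theta}
We have $\lambda_0\theta(H)<k_0^2$ and $\lambda_0|M:K|\,\theta(M)<k_0^2$. If $H$ is not parabolic, then $p\nmid k_0$, and $|G|<|L|^2|L|_{p'}$ for $L\in\{H,M\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a), $\gcd(k,v)$ divides $k_0-\lambda_0$, and so it is less than $k_0$. Since $k$ divides $|H|$, the integer $k/\gcd(k,v)$ divides $|H|/\gcd(|H|,v)$. Hence
\[
\lambda_0v<k_0k<k_0^2|H|/\gcd(|H|,v),
\]
which is the first inequality. If $r$ is a prime with $|G|_r=r^g$ and $|L|_r=r^h$, then the exponent of $r$ in $\theta(L)$ is $\min(2g-3h,g-h)$. Therefore $|M:K|\theta(M)\leq\theta(K)=\theta(H)$. If $H$ is not parabolic, then $p$ divides $v$ by Tits' lemma (see \cite[Section 3]{ADM}). So $p\nmid k_0$, and $v<k_0k\leq|H|_{p'}|H|$. The claim for $M$ follows because $|H|$ divides $|M|$.
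\end{proof}

\begin{lemma}\label{lem:mix}
Let $\Omega$ be a transitive $G$-set with nonempty proper subsets $\Omega_\alpha$ and $\Omega_B$, invariant under $H$ and $K$ respectively. Put $z=|\Omega_\alpha\cap\Omega_B|$ and $\mu=|\Omega_\alpha||\Omega_B|/|\Omega|$. Then
\begin{equation}\label{eq:mix}
k(z-\mu)^2<|\Omega_\alpha||\Omega_B|\Bigl(1-\frac{|\Omega_\alpha|}{|\Omega|}\Bigr)\Bigl(1-\frac{|\Omega_B|}{|\Omega|}\Bigr).
\end{equation}
In particular, the following hold.
\begin{enumerate}[\rm(a)]
\item If $\mu$ is not an integer, then $k<|\Omega|^4$.
\item If $\mu<1$, then $k<|\Omega|/(\mu(1-\mu)^2)$.
\item If $\mu\leq1/2$ and $z\geq1$, then $k<4|\Omega_\alpha||\Omega_B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translation by $G$ defines $\Omega_\beta$ and $\Omega_C$ for all points $\beta$ and blocks $C$. Fix $\omega\in\Omega$. The sets $\{\beta:\omega\in\Omega_\beta\}$ and $\{C:\omega\in\Omega_C\}$ have densities $x=|\Omega_\alpha|/|\Omega|$ and $y=|\Omega_B|/|\Omega|$. By flag-transitivity, they are joined by exactly $vkz/|\Omega|$ flags. All nontrivial singular values of the incidence matrix equal $\sqrt{k-\lambda}$, so as in \cite[Theorem 5.1]{Haemers},
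\[
(vkz/|\Omega|-vkxy)^2\leq(k-\lambda)v^2xy(1-x)(1-y).
\]
This gives \eqref{eq:mix}. In (a), (b) and (c), the number $|z-\mu|$ is at least $1/|\Omega|$, $\mu(1-\mu)$ and $1/2$, respectively.
\end{proof}

If a parabolic subgroup of $X$ is conjugate to its opposite, then the opposite parabolics form a suborbit whose length is a power of $p$. Thus a parabolic maximal subgroup of $G$ has such a subdegree, unless it stabilises a single subspace in $\PSL_n(q)$, or a totally singular $m$-space in $\POm^+_{2m}(q)$ with $m$ odd (compare \cite[Lemma 2.6]{Saxl}).

\begin{lemma}\label{lem:types}
\begin{enumerate}[\rm(a)]
\item If $H$ is parabolic, then so are $K$ and $M$.
\item If $H$ is of type $N_i$, then $M$ is not parabolic. If also $X=\Sp_n(q)$ with $q$ even and $i\geq2$, then $M$ is not of type $\GO_n^\pm(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R$ be a Sylow $p$-subgroup of $X$. By the Bruhat decomposition, $R$ and $N_X(R)$ have the same orbits on points. By Lemma~\ref{lem:basic}(b), they have equally many orbits on blocks, and hence the same orbits. As $p\nmid v$, the group $R$ fixes a block, and so the Borel subgroup $N_X(R)$ fixes it too.

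(b) Each element of $H$ lies in a conjugate of $M$. Suppose that $M$ is parabolic. As $k_0>1$ is coprime to $p$, no nontrivial subdegree of $M$ is a power of $p$. In the linear case with $n\geq3$, the group $G$ contains a graph automorphism, so this is impossible. We are left with $X=\POm^+_{2m}(q)$, $m\geq5$, and $M$ the stabiliser of a totally singular $m$-space. But $H$ has an element which is irreducible on a $4$-space of minus type and trivial on its orthogonal complement, and this element fixes no such $m$-space.

Now let $X=\Sp_n(q)$, with $q$ even and $i\geq2$. Write $V$ as an orthogonal sum of a $4$-space in $U^\perp$ and of $2$-spaces lying in $U$ or in $U^\perp$. Let $g\in H$ have order $q+1$ on each $2$-space. On the $4$-space, let $g$ either have order $q^2+1$, or act with order $q+1$ on two orthogonal $2$-spaces. Since $g$ has no eigenvalue $1$, it preserves exactly one quadratic form with the given polarisation. The two choices of $g$ give forms of opposite types, so one of them lies in no conjugate of $M$.
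\end{proof}

\begin{lemma}\label{lem:subdeg}
Let $H$ be of type $N_i$, where $i\geq2$ or $X=\PSL_n(q)$ with $n\geq3$. Let $I(U)$ be the isometry group of $U$, or $\GL(U)$ in the linear case. Then $k_0$ divides a bounded multiple of $|\Out(X)||I(U)|\,d(q)$, where
\[
d(t)=\begin{cases}
t^{n-i}-1&\text{if $X$ is linear or symplectic},\\
t^{n-i}-(-1)^{n-i}&\text{if $X$ is unitary},\\
t^s-\eta&\text{if $U^\perp$ is orthogonal of dimension $2s$ and type $\eta$},\\
1&\text{if $U^\perp$ is orthogonal of odd dimension}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $Y$ be a nondegenerate subspace (a direct summand in the linear case) of $U^\perp$. Take $\dim Y=2$ if $X$ is symplectic or $U^\perp$ is orthogonal of even dimension, and $\dim Y=1$ otherwise. Let $A$ be the group $\SL$, $\mathrm{SU}$, $\Sp$ or $\Omega$ of the complement of $Y$ in $U^\perp$. The corresponding group of $U\oplus Y$ centralises $A$ and moves $U$. So $k_0$ divides $|H:A|_{p'}$ by Lemma~\ref{lem:basic}(d), and we apply the order formulas. In the orthogonal case, the two types of $Y$ contribute $(q^s-\eta)(q^{s-1}\pm1)$ if $n-i=2s$, and $q^s\pm1$ if $n-i=2s+1$. We take the greatest common divisor of these.
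\end{proof}

The remaining lemmas concern an infinite sequence of pairs $(\Dmc,G)$ with $v\to\infty$. We pass to subsequences freely and discard finitely many terms without comment. In particular, the family of $X$ is fixed, and one of the following holds:
\begin{enumerate}[\rm(I)]
\item $n\to\infty$;
\item $n$ is fixed and $q\to\infty$.
\end{enumerate}
In case (I), we have $|\Out(X)|=q^{O(1)}$. In case (II), we may assume that the types of $H$ and $M$ are fixed, and that $\deg y=\lim\log_qy$ exists for each quantity $y$ under consideration. We then call a rational number \emph{small} if its numerator and denominator are $q^{o(1)}$. For example, $|\Out(X)|$ is small. When an order or an index is a polynomial in $q$, we use the same letter for that polynomial in the variable $t$.

\begin{lemma}\label{lem:poly}
Let $x\to\infty$ be an integer parameter. Let $P_1\neq0$ and $P_2$ be rational polynomials of bounded degree, whose coefficients have numerators and denominators of size $x^{o(1)}$. If $P_2(x)/P_1(x)$ has denominator $x^{o(1)}$, then $P_1$ divides $P_2$.
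\end{lemma}

\begin{proof}
Let $R$ be the remainder of $P_2$ modulo $P_1$. Then $R(x)/P_1(x)$ has denominator $x^{o(1)}$ and absolute value at most $x^{-1+o(1)}$. Hence $R(x)=0$, and the size of the coefficients forces $R=0$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $L$ be a non-parabolic maximal subgroup of $G$ not containing $X$.
\begin{enumerate}[\rm(a)]
\item In case {\rm(I)}, we have $|L|=|X|^{y+o(1)}$ and $|L|_p=|X|^{y/2+o(1)}$ for some $y$. If $L$ is of type $N_i$ and $i/n\to x$, then $y=x^2+(1-x)^2$. Otherwise, $y\leq1/2$.
\item In case {\rm(II)}, suppose that $|G|<|L|^2|L|_{p'}$ and $\deg\theta(L)\leq0$. Then $L$ is of type $N_i$, or one of the following holds:
\begin{itemize}
\item $L$ is as in line $3$, $4$ or $10$ of {\rm Table~\ref{tbl:max}};
\item $L$ is of type $\Sp_n(q)$ in $\PSL_n(q)$ or $\PSU_n(q)$;
\item $L$ is of type $\mathrm G_2(q)$ in $\Omega_7(q)$ or $\Sp_6(q)$;
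\item $L$ is an irreducible $\Omega_7(q)$ or $\Sp_6(q)$ in $\POm_8^+(q)$.
\end{itemize}
\item In case {\rm(II)}, suppose that $|G|<|L|^2|L|_{p'}$ and that $L$ contains a maximal torus of $X$. Then $L$ is of type $N_i$, or it appears in {\rm Table~\ref{tbl:max}}.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Aschbacher's theorem \cite{Aschbacher} and the structure of the geometric subgroups \cite[Chapter 4]{KL}. By \cite{Liebeck}, a non-geometric subgroup has order less than $Q^{3n}$, or it has socle $\mathrm A_{n+1}$ or $\mathrm A_{n+2}$. Up to a factor $q^{o(n^2)}$, the order of a geometric subgroup is that of a product of classical groups in characteristic $p$. Part (a) follows from the order formulas.

In (b) and (c), we have $|G|<|L|^3$. Such subgroups are listed in \cite{AB}; see also \cite[Chapter 8]{BHR}, which includes the novelties for $\Sp_4(q)$ and $\POm_8^+(q)$. For large $q$, the non-geometric ones are those named in (b), ${}^2\mathrm B_2(q)$ in $\Sp_4(q)$, and $\mathrm G_2(q)$, $\POm^-_8(q^{1/2})$ and ${}^3\mathrm D_4(q^{1/3})$ in $\POm^+_8(q)$.

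If $2\deg|L|<\deg|X|$, then $\deg\theta(L)>0$. The same holds if $2\deg|L|=\deg|X|$, because then $|L|_p$ and $|G:L|_p$ are both at least $q^{1/2}$. The subgroups with $2\deg|L|>\deg|X|$ are among those in (b).

In (c), apart from type $N_i$, the group $L$ is an imprimitive or field extension subgroup of maximal rank, or a novelty of maximal rank. The inequality $\deg|X|\leq3\deg|L|-\deg|L|_p$ bounds the number of summands, or the degree of the extension, by $3$ in the symplectic case and by $2$ otherwise. It also excludes the novelties, which are torus normalisers and the subgroups of type $\GL_3^\pm(q)\times\GL_1^\pm(q)$ in $\POm_8^+(q)$.
\end{proof}

\begin{table}
\caption{The subgroups $L$ in Lemma~\ref{lem:max}(c), with $w=|G:L|$. Here $\PSL^-=\PSU$ and $\GL^-=\mathrm{GU}$, and for the minus sign in lines 1, 2, 7 and 10, one replaces $t$ by $-t$. We have $m\geq1$ in lines 5 and 6, $m\geq4$ in line 10, and $m\geq2$ otherwise.}\label{tbl:max}
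\resizebox{\textwidth}{!}{
\begin{tabular}{clllllll}
\hline\noalign{\smallskip}
Line&$X$&Type of $L$&$\deg w$&$\deg|L|$&Divisor of $w$ and $|L|$&Lower bound for $\deg\theta(L)$&Multiple of $F$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
1&$\PSL^\pm_{2m}(q)$&$\GL^\pm_m(q)\wr\Sym_2$&$2m^2$&$2m^2-1$&$t^{m^2-m}$&$m^2-m+1$&$(t^m-1)/(t-1)$\\
2&$\PSL^\pm_{2m}(q)$&$\GL_m(q^2)$&$2m^2$&$2m^2-1$&$t^{m^2-m}(t-1)^{m-1}$&$m^2$&$(t^{2m}-1)/(t^2-1)$\\
3&$\PSp_{4m}(q)$&$\Sp_{2m}(q)\wr\Sym_2$&$4m^2$&$4m^2+2m$&$t^{2m^2}$&$2m^2-2m$&$(t^{2m}-1)/(t^2-1)$\\
4&$\PSp_{4m}(q)$&$\Sp_{2m}(q^2)$&$4m^2$&$4m^2+2m$&$t^{2m^2}(t^2-1)^m$&$2m^2$&$(t^{4m}-1)/(t^4-1)$\\
5&$\PSp_{6m}(q)$&$\Sp_{2m}(q)\wr\Sym_3$&$12m^2$&$6m^2+3m$&$t^{3m^2}$&$9m^2-3m$&$t^{2m}-1$\\
6&$\PSp_{6m}(q)$&$\Sp_{2m}(q^3)$&$12m^2$&$6m^2+3m$&$t^{3m^2}(t^2-1)^m$&$9m^2-m$&$(t^{6m}-1)/(t^2-1)$\\
7&$\PSp_{2m}(q)$&$\GL^\pm_m(q)$&$m^2+m$&$m^2$&$t^{m(m-1)/2}$&$m(m+1)/2$&$(t^m-1)/(t-1)$\\
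8&$\POm^+_{4m}(q)$&$\GO^\eta_{2m}(q)\wr\Sym_2$&$4m^2$&$4m^2-2m$&$t^{2m^2-2m}$&$2m^2$&$t^m-\eta$\\
9&$\POm^\eta_{4m}(q)$&$\GO^\eta_{2m}(q^2)$&$4m^2$&$4m^2-2m$&$t^{2m^2-2m}(t^2-1)^{m-1}$&$2m^2+2m-2$&$t^{2m}-\eta$\\
10&$\POm^\e_{2m}(q)$&$\GL^\pm_m(q)$&$m^2-m$&$m^2$&$t^{m(m-1)/2}(t+1)^{\lfloor m/2\rfloor}(t^2+1)$&$m(m-3)/2+\lfloor m/2\rfloor+2$&$\prod\Phi_e$ over odd $e>1$\\
&&&&&&&dividing $m$ or $m-1$\\
\noalign{\smallskip}\hline
\end{tabular}}
\end{table}

Finally, we recall the structure of Sylow tori; see \cite{BM} and \cite[Chapter 25]{MT}.

\begin{lemma}\label{lem:tori}
In case {\rm(II)}, let $\Phi_e$ divide the order polynomial of $X$, and let $S\leq X$ come from a Sylow $\Phi_e$-torus. Then $S$ is abelian, $\gcd(\Phi_e(q),|X:S|)$ is bounded, $N_X(S)$ contains a maximal torus, and $\dim C_V(S)\leq\dim[V,S]$. Any proper nonzero $N_X(S)$-invariant subspace, assumed nondegenerate unless $X$ is linear, is $C_V(S)$ or $[V,S]$.
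\end{lemma}

For the last two statements, note that $[V,S]$ is a sum of isometric summands, one for each cyclic factor of $S$, and each has dimension at least $\dim C_V(S)$. The normaliser permutes the constituents of a maximal torus on $[V,S]$ transitively, and it is irreducible on $C_V(S)$ if this is nonzero. The only exception is $X=\POm^+_{2e}(q)$ with $e$ odd, where the two proper invariant subspaces are totally singular.

\section{Proof of the main results}\label{sec:proof}

In Propositions~\ref{prop:linear}--\ref{prop:N1}, we consider a sequence of pairs $(\Dmc,G)$ satisfying (I) or (II). Each conclusion is asserted along a subsequence. We may replace $G$ by a conjugate in $\mathrm{Aut}(X)$.

\begin{proposition}\label{prop:linear}
If $X=\PSL_n(q)$ and $H$ is the stabiliser of a subspace, then $\Dmc$ is as in {\rm Example~\ref{ex:proj}}.
\end{proposition}

\begin{proof}
Let $H$ stabilise $U$, where we may take $i=\dim U\leq n/2$. Let $\Omega$ be the set of $1$-spaces. By Lemmas~\ref{lem:types}(a) and~\ref{lem:basic}(b), $K\cap X$ is a parabolic subgroup with two orbits on $\Omega$ and with the same index as $H\cap X$. So it is the stabiliser of a subspace $W$ of dimension $j\in\{i,n-i\}$. The flags are determined by $s=\dim(U\cap W)$, so $X$ is flag-transitive, and
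\[
k=q^{(i-s)(j-s)}\Binom{i}{s}_q\Binom{n-i}{j-s}_q .
\]
If $i=1$, then nontriviality gives $n\geq3$ and $j=n-1$, and we obtain Example~\ref{ex:proj}. Suppose that $i\geq2$. We apply \eqref{eq:mix} to $X$, with the sets of $1$-spaces in $U$ and in $W$. Here $z=[s]$ and $\mu=[i][j]/[n]$.

Let $s=0$. Then $k<([n]-[i])([n]-[j])/([i][j])$. For $j=n-i$, this reads $q^{i(n-i)}<q^n$, which is false. For $j=i$, it reads $k<(q^i[n-i]/[i])^2$. If $i=2$, this fails because $k=q^4[n-2][n-3]/(q+1)$ and $(q+1)[n-3]\geq[n-2]$. If $i\geq3$, it fails because $k\geq q^{3(n-i)}>4q^{2(n-i)}$.

Let $s\geq1$, and exclude for now the case $(q,s,j)=(2,1,n-i)$. Then $z-\mu\geq[s]/2$, and so $k<16q^{i+j-2s}$. If $j=i$, then $s<i$ and $k\geq q^{(i-s)(n-i+s)}$. If $j>i$, then $k\geq q^{ij-s^2}$. The exponent here exceeds $i+j-2s$ by $(i-s)(n-i+s-2)$ or by $(i-1)(j-1)-(s-1)^2$, respectively. Both numbers are at least $(n-3)/2$, which is impossible in cases (I) and (II). In the excluded case, $z-\mu>2^{-i}$. So $2^{ij-1}\leq k<2^{n+2i}$, which is false for large $n$.
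\end{proof}

\begin{proposition}\label{prop:parabolic}
In case {\rm(II)}, if $H$ is parabolic, then $\Dmc$ is as in {\rm Example~\ref{ex:proj}} or {\rm\ref{ex:polar}}.
\end{proposition}

\begin{proof}
We may exclude the case of Proposition~\ref{prop:linear}. By Lemma~\ref{lem:types}(a), $K$ is parabolic, so the blocks on $\alpha$ form a union of Bruhat cells. Thus $k$ and $v$ are the values at $q$ of fixed polynomials with nonnegative integer coefficients. The polynomial $v(t)$ is monic and palindromic, say of degree $D$. We distinguish two cases.\smallskip

\noindent\textbf{(1)} Suppose that some nontrivial subdegree is a power of $p$. Then so is $k_0$. Write $v(t)-1=t^ah(t)$ with $h(0)\neq0$. The $p$-part of $h(q)$ is bounded, and $(v-1)/k_0$ divides $k-1$. By Lemma~\ref{lem:poly}, we have $k-1=\ell h$ for a polynomial $\ell$, and $\ell\in\mathbb Z[t]$ as $h$ is monic. Since $p$ divides $k$, so does $(v-1)_p$. Hence
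\[
\ell h\equiv-1\pmod{t^a},\qquad 0<\ell(q)<q^a .
\]
In particular, $h(0)=1$. So $H\cap X$ is a maximal parabolic subgroup, and it belongs to a node with parameter $q^a$.

Modulo $t^a$, the polynomial $h-1$ is the sum of $t^b$ over the adjacent nodes with parameter $q^b<q^a$. Such a node exists only in twisted groups. It is then unique, and $b=a-1$. Thus $h\equiv1$ or $1+t^{a-1}\pmod{t^a}$, and accordingly $\ell=t^a-1$ or $t^{a-1}-1$. In both cases $k(1)=1$, so $k(t)$ is a power of $t$. Then $h$ divides $t^{\deg k}-1$, and so $h$ is palindromic. Comparing $v$ with its reversal gives $1+t^ah=t^D+h$. Therefore
\[
v=1+t^a+t^{2a}+\cdots+t^D,\qquad\ell=t^a-1,\qquad k=t^D .
\]
As $k<v-1$, we have $D>a$. By the formulas for parabolic indices, $H$ is the stabiliser of a singular $1$-space in $\PSp_{2m}(q)$ or $\Omega_{2m+1}(q)$, where $\PSp_4(q)$ may be regarded as $\Omega_5(q)$. The same is true of $K$. The two classes of parabolics in $\PSp_4(q)$ cannot be mixed, since that would give $k=q+1$ or $q^2(q+1)$. We obtain Example~\ref{ex:polar}.\smallskip

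\noindent\textbf{(2)} Suppose that $X=\POm^+_{2m}(q)$ with $m\geq5$ odd, and that $H$ stabilises a totally singular $m$-space $U$. Let $\Omega$ be the set of singular $1$-spaces. The parabolic subgroup $K\cap X$ has two orbits on $\Omega$, so it stabilises a totally singular $m$-space $W$. If $\dim(U\cap W)=m-s$, then $s\geq1$ and $k=q^{s(s-1)/2}\Binom ms_q$, so that $\deg k=s(2m-s-1)/2$.

We apply \eqref{eq:mix} to $\Omega\cap U$ and $\Omega\cap W$. Here $z=[m-s]$ and $\mu=1+q^{-1}+O(q^{-2})$. If $s\leq m-2$, we get $\deg k\leq2s$, whereas $\deg k\geq3s$. If $s=m$, we get $m(m-1)/2\leq2m-2$, which is false. If $s=m-1$, we get $m(m-1)/2\leq2m$, so $m=5$. In this last case, the monic polynomial $v-1$ divides $k(k-1)$ in $\mathbb Z[t]$. But $v(1)-1=15$ and $k(1)=5$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:bounded}
In case {\rm(II)}, if $H$ is not parabolic, then $X\cong\Omega_{2m+1}(q)$ or $\PSU_n(q)$, the subgroup $H$ is of type $N_1$, and $K$ is conjugate to $H$.
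\end{proposition}

\begin{proof}
Let $\Emc$ be the set of $e$ such that $\Phi_e$ divides the order polynomial of $X$ and $\gcd(k_0,\Phi_e(q))$ is not small. Put
\[
F=\prod_{e\in\Emc}\Phi_e,\qquad\delta=\deg F .
\]
Since $k_0$ divides $|G|_{p'}$, it divides a small multiple of a power of $F(q)$. We proceed in six steps.\smallskip

\noindent\textbf{(1)} \emph{If $e\in\Emc$ and $S$ is as in Lemma~\ref{lem:tori}, then $N_X(S)$ fixes a point and a block.}

As $\gcd(\Phi_e(q),|G:S|)$ is small, there is a prime $r$ with $(k_0)_r>|G:S|_r$. Let $A$ be the Sylow $r$-subgroup of $S$. Since $r\nmid v$, the group $A$ fixes a point and a block. By Lemma~\ref{lem:basic}(d), $N_G(A)$ fixes both of them. The claim follows because $N_X(S)\leq N_G(A)$.\smallskip

\noindent\textbf{(2)} Let $L\in\{H,M\}$, and suppose that $w=|G:L|$ is a polynomial in $q$ whose nonzero roots are roots of unity. All subgroups in Lemma~\ref{lem:max}(b) and (c) have this property. Since $k_0$ divides $w-1$, the polynomial $F$ divides $w(t)-1$.

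If $|\zeta|=1$ and $w(\zeta)\neq0$, then each root of $w$ contributes $1$ or $1/2$ to the real part of $\zeta w'(\zeta)/w(\zeta)$. Hence $w'(\zeta)\neq0$, and so every root of $w-1$ on the unit circle is simple. It follows that $k_0$ divides a small multiple of $F(q)$. In particular,
\begin{equation}\label{eq:delta}
\deg k_0\leq\delta .
\end{equation}

Suppose in addition that $w=v$, that $\deg k_0=\delta$, and that $\lambda_0$ is small. Then $\gamma=k_0/(\lambda_0F(q))$ is a small positive rational number. Put
\[
P=v-1+\gamma F .
\]
Lemma~\ref{lem:basic}(a) gives $k=P(q)/(\gamma F(q))$. As $k_0\mid k$ and $k\mid|L|$, Lemma~\ref{lem:poly} yields
\begin{equation}\label{eq:P}
F\ \text{ divides }\ P/F,\qquad P/F\ \text{ divides the order polynomial of }L\cap X .
\end{equation}
So the nonzero roots of $P$ and of $P/F$ are roots of unity. Therefore both polynomials are \emph{symmetric}, in the sense that their coefficients, read from the lowest nonzero term to the leading term, form a palindrome up to sign.\smallskip

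\noindent\textbf{(3)} \emph{The set $\Emc$ is not empty.}

Otherwise $k_0$ and $\lambda_0$ are small, and by Lemma~\ref{lem:theta}, $H$ is as in Lemma~\ref{lem:max}(b). In each of those cases, $v=Ct^ag(t)$ with $C>0$. Here $g$ is a product of cyclotomic polynomials of degree $a+b$, where $b$ is the difference of the untwisted ranks of $X$ and $H$, and $0\leq b<a$.

Now $P=v+\gamma-1$ is symmetric of degree $2a+b$, and $\gamma>1$. Its two lowest terms have degrees $0$ and $a$, so its second highest term has degree $a+b$. Thus the second highest term of $g$ has degree $b$. As $g$ is symmetric, its second lowest term has degree $a$. Since $b<a$, this forces $b=0$ and $g=t^a\pm1$. Then $P=C(t^{2a}\pm t^a+1)$, and by \eqref{eq:P}, $\Phi_{3a}$ or $\Phi_{6a}$ divides the order polynomial of $H\cap X$.

However, each $\Phi_e$ dividing this polynomial has $e\leq2a$. Indeed, if $X$ is unitary, then $H$ is of type $N_i$ and $e\leq2(n-i)\leq2a$. Otherwise, $e$ is at most twice the rank of $X$, and $a$ is at least this rank. This contradiction proves the claim.\smallskip

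\noindent\textbf{(4)} \emph{Both $H$ and $M$ are of type $N_i$, for suitable values of $i$.}

By (1) and (3), both contain maximal tori. In view of Lemmas~\ref{lem:theta}, \ref{lem:types}(b) and~\ref{lem:max}(c), it suffices to show that $L\in\{H,M\}$ does not appear in Table~\ref{tbl:max}. Suppose that it does. We first justify the last column of the table.

We apply Lemma~\ref{lem:basic}(d) to a subgroup $A$ obtained by lowering the dimension of each classical factor of $L$. Lower it by $1$ for the factors $\GL^\pm$ in lines 1, 2 and 7, and by $2$ in all other lines. Take $A$ to be the product of the resulting groups $\SL^\pm$, $\Sp$ or $\Omega$. The classical group of the space fixed by $A$ centralises $A$ and does not lie in $L$. Hence $F$ divides the polynomial $|L\cap X:A|$. In lines 8 and 9, we use both types of $2$-space, as in Lemma~\ref{lem:subdeg}. As $F$ is squarefree, it divides the numerator shown in the table, or $(t^m-1)(t^{m-1}-1)$ in line 10.

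The denominators may be removed because $w\neq1$ at their roots. At these roots, $|w|=\binom{2m}{m}/2$ in lines 1 and 3, and $|w|\in\{0,2^{m-1}\}$ in lines 2, 4, 6 and 7. In line 10, $w$ equals $t^{m(m-1)/2}\prod_{j<m}(t^j+1)$ or half of it. So $w(1)>1$, and $w$ vanishes at the relevant roots of unity of even order.

By Lemma~\ref{lem:theta} and \eqref{eq:delta}, we have $\deg\theta(L)\leq2\delta$. We compare the last two columns of the table. In line 10, $\delta$ is at most $2$, $4$ and $6$ for $m=4$, $5$ and $6$, and it is at most $(3m-5)/2$ in general. The inequality fails except in lines 2, 3 and 4 with $m=2$ and in line 6 with $m=1$, where equality must hold throughout. In these cases, $\deg k_0=\delta$ and $\lambda_0$ is small.

If $L=M$, then Lemma~\ref{lem:theta} also shows that $|M:K|$ is small. But $|M:K|\equiv1\pmod{k_0}$ by Lemma~\ref{lem:basic}(c), so $K=M$. Hence $w=v$ in any case, and $P$ is symmetric. Up to replacing $t$ by $-t$, the pair $(v,F)$ is one of
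\begin{align*}
&\bigl((t^8-t^7-t^5+t^4)/2,\ t^2+1\bigr),&&\bigl((t^{16}+t^{14}+2t^{12}+t^{10}+t^8)/2,\ t^2+1\bigr),\\
&\bigl((t^{16}-t^{14}-t^{10}+t^8)/2,\ t^4+1\bigr),&&\bigl((t^{12}-t^{10}-t^8+t^6)/3,\ t^4+t^2+1\bigr).
\end{align*}
If $\gamma=1$, then the lowest coefficient of $P$ is $1$, which differs from its leading coefficient. So $P(0)\neq0$. In the first three cases, the nonzero coefficient of $t^7$, $t^{12}$ or $t^{14}$ is then paired with the zero coefficient of $t$, $t^4$ or $t^2$, respectively. In the last case, symmetry requires both $|\gamma-1|=1/3$ and $\gamma=1/3$. Each case is impossible.\smallskip

\noindent\textbf{(5)} \emph{The hypothesis of Lemma~\ref{lem:subdeg} does not hold.}

Suppose that it does, and let $e\in\Emc$. By (1), we may choose $S$ so that $N_X(S)$ lies in $H$ and in a conjugate of $K$. By (4) and Lemmas~\ref{lem:types}(b) and~\ref{lem:tori}, $H$ and the corresponding conjugate of $M$ are both the stabiliser of the pair $C_V(S)$, $[V,S]$. Hence $K$ is conjugate to $H$. Let $K$ stabilise the image $W$ of $U$.

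If $X$ is not linear, let $\Omega$ be a $G$-orbit of $1$-spaces, chosen nonsingular when $X$ is unitary or orthogonal. Let $\Omega_\alpha=\Omega\cap U^\perp$ and $\Omega_B=\Omega\cap W$. If $X$ is linear, let $\Omega$ consist of all $1$-spaces and all hyperplanes. Let $\Omega_\alpha$ consist of the $1$-spaces in $U^\perp$ and the hyperplanes containing $U$, and let $\Omega_B$ consist of the $1$-spaces in $W$ and the hyperplanes containing $W^\perp$. In all cases, $|\Omega|=Q^{n-1+o(1)}$ and $\mu=Q^{-1+o(1)}$. So Lemma~\ref{lem:mix}(b) gives $\deg k\leq un$. As $\lambda_0v<k_0k$, we obtain
\begin{equation}\label{eq:Ni}
\deg\lambda_0+\deg v\leq\deg k_0+un\leq\delta+un .
\end{equation}

If $i<n/2$, then $U=C_V(S)$, and so $\Phi_e$ does not divide the order polynomial of $I(U)$. Thus $F$ divides the polynomial $d$ of Lemma~\ref{lem:subdeg}, and $\delta\leq n-i$. If $i=n/2$, then $X$ is orthogonal. Applying the same argument to both $U$ and $U^\perp$ again gives $\delta\leq n-i$.

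Now $\deg v=2i(n-i)$ if $X$ is linear or unitary, and $\deg v=i(n-i)$ otherwise. So \eqref{eq:Ni} forces $i=1$ in the linear case, and $i=2$ in the other cases. As $F$ divides $d$ and is coprime to $|I(U)|$, we get
\[
\delta\leq n-2,\qquad n-3,\qquad n-4,\qquad(n-2)/2
\]
in the linear, unitary, symplectic and orthogonal cases, respectively. Then \eqref{eq:Ni} excludes the orthogonal groups, and the unitary groups with $n>5$. In the remaining cases equality holds throughout, and so \eqref{eq:P} applies.

If $X=\PSU_5(q)$, then $F=t^2-t+1$ and
\[
P=t^{12}-t^{11}+2t^{10}-2t^9+2t^8-t^7+t^6+\gamma t^2-\gamma t+\gamma-1 .
\]
This is not symmetric, since the zero coefficient of $t^3$ would be paired with that of $t^9$ or $t^{10}$.

In the linear and symplectic cases, put $c=1$ and $c=2$, respectively, and note that $n\geq3c$. Then
\[
v=\frac{t^{n-c}(t^n-1)}{t^c-1},\qquad F=\frac{t^{n-c}-1}{t^c-1},\qquad P/F=t^n+t^c+\gamma-1 .
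\]
Symmetry forces $\gamma=1$. But then $F$ is coprime to $P/F=t^c(t^{n-c}+1)$, contrary to \eqref{eq:P}.\smallskip

\noindent\textbf{(6)} We are left with $H$ of type $N_1$ in $\Omega_{2m+1}(q)$ or $\PSU_n(q)$, since this type contains no maximal torus in $\POm^\pm_{2m}(q)$. The subgroup $M$ is of type $N_j$ and its index divides $v$. Hence $j=1$, the index equals $v$, and $K=M$.

This makes $K$ conjugate to $H$, unless $X=\Sp_4(q)$ with $q$ even and $K$ is the image of $H$ under a graph automorphism. In that case, one of $H$ and $K$ contains $q(q^2\pm1)$ transvections, and the other contains $2(q^2-1)$ or none. This contradicts Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{proposition}\label{prop:large}
In case {\rm(I)}, either $\Dmc$ is as in {\rm Example~\ref{ex:proj}} or {\rm\ref{ex:polar}}, or $X$ is not linear and $H$ and $K$ are both of type $N_1$.
\end{proposition}

\begin{proof}
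We may exclude the case of Proposition~\ref{prop:linear}.\smallskip

\noindent\textbf{(1)} Choose a long root element $g\in X\setminus H$. Lemma~\ref{lem:basic}(d), with $A=C_H(g)$, gives $k_0\leq|g^G|=q^{O(n)}$. If $L\in\{H,M\}$ is not parabolic, then in the notation of Lemma~\ref{lem:max}(a),
\[
\theta(L)\geq|X|^{1-2y+\min(y,1-y)/2-o(1)} .
\]
By Lemma~\ref{lem:theta}, we must have $y\geq3/5$. So $L$ is of type $N_i$ with $i\leq3n/10$. By Lemma~\ref{lem:types}, $H$ and $M$ are either both parabolic or both of this kind.

If $X$ is symplectic and one of them is of type $\GO_n^\pm(q)$, then both are, by Lemma~\ref{lem:types}(b) and because $|G:M|$ divides $v$. They then have equal index, so $K=M$ and we are done.

Otherwise, $H$ and $M$ stabilise subspaces $U$ and $W$ of dimensions $i,j\leq n/2$. In the linear case, $G$ contains a graph automorphism, and they stabilise pairs $\{U,U^\perp\}$ and $\{W,W^\perp\}$. Here $U^\perp$ has dimension $n-i$ and either contains or complements $U$, and similarly for $W^\perp$. In the linear case, let $\Omega$ consist of all $1$-spaces and hyperplanes, and let $\Omega(U)$ consist of the $1$-spaces in $U$ and the hyperplanes containing $U^\perp$. Otherwise, let $\Omega$ be the $G$-orbit of a $1$-space in $W$, and let $\Omega(U)=\Omega\cap U$. Define $\Omega(U^\perp)$ and $\Omega(W)$ in the same way.\smallskip

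\noindent\textbf{(2)} \emph{We have $i=1$ in the linear case, and $j\leq i\leq2$ in general.}

Suppose that $X$ is linear or $i\geq3$, so that $\Omega(U)$ is not empty. We apply Lemma~\ref{lem:mix} to $\Omega(U)$ and $\Omega(W)$. If $X$ is linear or $H$ is parabolic, then $|\Omega|$ is divisible by a primitive prime divisor of $q^e-1$ for some $e>un/2$. This odd prime does not divide $[i][j]$, so $\mu$ is not an integer. In the other cases, $i+j\leq3n/5$, and so $0<\mu<1$. Hence $k=q^{O(n)}$, and therefore $v<k_0k=q^{O(n)}$. Since $v\geq q^{in/5}$, the dimension $i$ is bounded.

Thus we may take $i$ to be constant in every case. Then $v=Q^{in+O(1)}$, or $v=q^{2in+O(1)}$ in the linear case. As $|G:M|\leq v$, we have $j\leq i$.

We next bound $k_0$. If $H$ is parabolic and $X$ is not linear, then $k_0$ is a power of $p$ and $v\equiv1+Q\pmod{Q^2}$, so $k_0\leq Q$. If $X$ is linear, then the pairs $\{U',U^\perp\}$ with $\dim(U\cap U')=i-1$ show that some subdegree is at most $q^{n+O(1)}$. For the other cases with $i\geq2$, we use Lemma~\ref{lem:subdeg}. From $k>v/k_0$, we obtain
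\begin{equation}\label{eq:lower}
k\geq\begin{cases}
q^{(2i-1)n-O(1)}&\text{if $X$ is linear},\\
q^{(i-1)n-O(1)}&\text{if $X$ is symplectic and $H$ is of type $N_i$},\\
Q^{(i-1/2)n-O(1)}&\text{in all other cases with $i\geq2$}.
\end{cases}
\end{equation}
If $X$ is linear or $i\geq3$, we now have $\mu<1/2$, and Lemma~\ref{lem:mix}(b) gives $k\leq4|\Omega|^2\leq Q^{2n+O(1)}$. The claim follows from \eqref{eq:lower}, since $i$ is even for type $N_i$ in a symplectic group.\smallskip

\noindent\textbf{(3)} \emph{The cases $i=2$ and $X=\PSL_n(q)$ do not occur.}

We apply Lemma~\ref{lem:mix} to $\Omega(U^\perp)$ and $\Omega(W)$. If $i=2$, then $\Omega(U^\perp)$ has density $(1+o(1))Q^{-2}$ and $1\leq|\Omega(W)|\leq Q+1$. So $Q^{-2}/2\leq\mu\leq4/5$. If $X$ is linear, then $\mu=2[n-1]/[n]$, which is less than $2/3$ for $q\geq3$ and tends to $1$ for $q=2$. Therefore
\begin{equation}\label{eq:upper}
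k\leq Q^{n+O(1)},
\end{equation}
except possibly when $X$ is linear, $q=2$ and $z=1$.

Suppose that \eqref{eq:upper} holds. By \eqref{eq:lower}, either $X$ is linear, or $X$ is symplectic and both $H$ and $M$ are of type $N_2$. If $\Omega(U)\cap\Omega(W)$ were empty, then the $H$-orbit of $W$, or of $\{W,W^\perp\}$, would have length at least $q^{2n-O(1)}$. This length is at most $k$, so the intersection is not empty. Lemma~\ref{lem:mix}(c) now gives $k=q^{O(1)}$, contrary to \eqref{eq:lower}.

In the exceptional case, $H$ and $M$ have equal index, so $K=M$. A flag consists of two pairs $\{U,U^\perp\}$ and $\{W,W^\perp\}$ such that exactly one of $W\leq U^\perp$ and $U\leq W^\perp$ holds. Such configurations form a single $G$-orbit. Put $x=2^{n-1}$. If $U\not\leq U^\perp$, then $v-1=(2x+1)(x-1)$ and $k=x(x-1)$. If $U\leq U^\perp$, then $v-1=x(2x-3)$ and $k=x(x-2)$. As $v-1$ divides $k(k-1)$, we find that $2x+1$ divides $3$ or $2x-3$ divides $21$, which is impossible.\smallskip

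\noindent\textbf{(4)} So $X$ is not linear and $i=j=1$. Since $|G:M|$ divides $v$, the index formulas give $K=M$. If $H$ is of type $N_1$, we are done.

Let $H$ be parabolic. Then $v\equiv1+Q+Q^2\pmod{Q^3}$, and $k_0=(v-1)_p=Q$ divides $k$. Reducing $k-1=\lambda_0(v-1)/Q$ modulo $Q$ gives $\lambda_0=Q-1$. Hence $k=v-(v-1)/Q$ is divisible by $Q^2$.

One of the two nontrivial subdegrees has $p$-part $Q$. The other is a power of $p$, and it corresponds to non-orthogonality. So incidence is non-orthogonality, and $(Q-1)v+1=Qk$ is a power of $p$. For $\PSU_n(q)$ this number is $q^{n-1}(q^n\pm(q-1))$, and for $\POm^\pm_{2m}(q)$ it is $q^{m-1}(q^m\pm(q-1))$. Neither is a power of $p$, and we obtain Example~\ref{ex:polar}.
\end{proof}

\begin{proposition}\label{prop:N1}
If $H$ and $K$ are of type $N_1$, as in {\rm Proposition~\ref{prop:bounded}} or {\rm\ref{prop:large}}, then $\Dmc$ is as in {\rm Example~\ref{ex:three}}.
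\end{proposition}

\begin{proof}
The orbits of the isometry group on pairs of nonsingular $1$-spaces are described by their normalised inner product, and their lengths are well known; see \cite{Saxl} and \cite[Chapter 3]{BVM}. In case (I), these are also the $X$-orbits, and $G$ fuses at most $|\Out(X)|$ orbits of equal length. In case (II), $k$ is a small rational multiple of one of these lengths. We use the condition that $v-1$ divides $k(k-1)$ together with Lemma~\ref{lem:poly}, taking the variable to be $x$ below in case (I) and $q$ in case (II).\smallskip

\noindent\textbf{(1)} Let $X\cong\Omega_{2m+1}(q)$, let $H$ be of type $\GO^\e_{2m}(q)$, and put $x=q^m$. Then $v-1=(x-\e)(x+2\e)/2$, and
\[
qk=sx(x-\e)\qquad\text{or}\qquad qk=s(x-\e)(x+\e q).
\]
In case (I), the first form has $s\in\mathbb Z$, except that $s=1/2$ when $q$ is odd and incidence is orthogonality. The second form has $s=1$. Modulo $x+2\e$, the two expressions reduce to $A=6s$ and $A=3s(2-q)$.

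In case (I), we must have $A=0$ or $A=q$. For the first form, $6s=q$, so $s=1/2$ and $q=3$, which is Example~\ref{ex:three}. For the second form, $q=2$, and then $k=v-1$, which is excluded.

In case (II), the polynomial $t^m+2\e$ is coprime to $k(t)$, whose nonzero roots are roots of unity. So it divides $A(t)-t$, and hence $m=1$. For the first form, $6s=-2\e$, so $\e=-1$ and $s=1/3$. But then $\lambda=2/9$. For the second form, $k\neq0$ requires $\e=1$, and we get $12s+2=0$. Both are impossible.\smallskip

\noindent\textbf{(2)} Let $X=\PSU_n(q)$, and put $x=q^n$ and $\e=(-1)^n$. Then $v-1$ is divisible by $E=x-\e(q+1)$, and
\[
q^3k=sx(x+\e q),\qquad \frac{sx(x+\e q)}{q+1}\qquad\text{or}\qquad s(x+\e q)(x-\e q^2),
\]
where $s$ is an integer in case (I). Modulo $E$, these reduce to
\[
A=s(q+1)(2q+1),\qquad s(2q+1)\qquad\text{or}\qquad s(2q+1)(q+1-q^2).
\]
In case (I), we need $A\in\{0,q^3\}$, but $A$ is a nonzero multiple of $2q+1$.

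In case (II), $E(t)=t^n-\e(t+1)$ is coprime to $k(t)$, because a common root would be a root of $A(t)$, and no such root is zero or a root of unity at which $E$ vanishes. So $E$ divides $A(t)-t^3$, which has degree at most $3$ and constant term $s$. Hence $n=3$ and $A(t)-t^3=s(t^3+t+1)$. Comparing the coefficients of $t$ rules out all three forms.\smallskip

\noindent\textbf{(3)} Let $X=\POm^\e_{2m}(q)$, so that we are in case (I). Put $x=q^{m-1}$ and $d=\gcd(2,q-1)$. Then $d(v-1)=qx^2-\e x-d$. Whether or not $K$ is conjugate to $H$, we have $k=x^2-1$, or $k=sx(x+\eta)$ with $\eta=\pm1$ and $s\in\mathbb Z\cup\{1/2\}$. At each of the two roots of the quadratic $v-1$, the value of $k$ must be $0$ or $1$.

If $k=x^2-1$, then these roots are $\pm1$ or $\pm\sqrt2$, whereas their sum is $\e/q\neq0$. So $k=sx(x+\eta)$. The polynomials $k-1$ and $v-1$ are not proportional, as $q>1$. Hence one root is $-\eta$. This gives $q+\e\eta=d$, so $q\in\{2,3\}$, and the other root is $d\eta/q$. At this root $k=1$, and therefore $s=q^2/(d(d+q))$. Thus $s=4/3$ or $s=9/10$, which is a contradiction.
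\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If no such $v_0$ exists, then there is a sequence of pairs $(\Dmc,G)$ with $v\to\infty$, none of which is as in Examples~\ref{ex:proj}--\ref{ex:three}. Since $v\leq|X|$, some subsequence satisfies (I) or (II). In case (I), Propositions~\ref{prop:large} and~\ref{prop:N1} show that a further subsequence consists of such examples. In case (II), the same follows from Propositions~\ref{prop:parabolic}, \ref{prop:bounded} and~\ref{prop:N1}. This contradiction proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

By Theorem~\ref{thm:main}, $\Dmc$ and $X$ are as in Section~\ref{sec:examples}, where the statements on the action of $X$ are recorded. For the complements of projective spaces and for Example~\ref{ex:polar}, we have $k>v/2$. In Example~\ref{ex:three}, we have $k/v=(3^m-\e)/(3(3^m+\e))\geq4/15$. \qed

\end{document}
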